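\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\WW}{\mathbb W}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sF}{\mathscr F}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fpb}{{\overline{\mathfrak p}}}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fqb}{{\overline{\mathfrak q}}}
\newcommand{\fl}{\mathfrak l}
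\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fX}{\mathfrak X}
\newcommand{\Mb}{\overline M}
\newcommand{\rT}{\mathrm T}
\newcommand{\rS}{\mathrm S}
\newcommand{\rU}{\mathrm U}
\newcommand{\sN}{\mathsf N}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Sel}{\mathrm{Sel}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ta}{Ta}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Char}{char}

\begin{document}

\title{A short proof of the divisibility for signed diagonal cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
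Let $f$ and $g$ be eigenforms of weight two, ordinary and non-ordinary at $p$ respectively, and let $\psi$ be a Hecke character of an imaginary quadratic field. Alonso, B\"uy\"ukboduk, Cauchi and Lei obtained one inclusion in the signed anticyclotomic main conjecture for $f\times g\times\psi$. We give a short proof of their theorem. The norm relations come from counting triples of cyclic subgroups of an elliptic curve, and the signed classes come from lifting a recurrence. The Selmer group is bounded by a direct Kolyvagin argument, which replaces the unpublished Euler system machinery of Jetchev, Nekov\'a\v r and Skinner.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $p$ be an odd prime. We regard $\overline\Q$ as a subfield of both $\mathbb C$ and $\overline\Q_p$, and write $c$ for complex conjugation. Frobenius elements are arithmetic.

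Diagonal cycles on triple products of modular curves go back to Gross, Kudla and Schoen \cite{GK,GS}. Darmon and Rotger \cite{DR} twisted them so that they vary in $p$-adic towers, and Alonso, Castella and Rivero \cite{ACR} obtained from diagonal cycles an anticyclotomic Euler system for a pair of ordinary forms. The case where one form is non-ordinary is due to Alonso, B\"uy\"ukboduk, Cauchi and Lei. Their main theorem \cite[Theorem~D]{ABCL} is one inclusion in a signed main conjecture. Its proof constructs a signed Euler system and then appeals to the unpublished work \cite{JNS}.

This article shortens the construction and replaces that appeal by a complete argument.

\subsection{The setting}
Let $K$ be an imaginary quadratic field of class number prime to $p$. Assume that $p=\fp\fpb$ splits in $K$, with $\fp$ induced by the fixed embedding. Let $f,g\in S_2(\Gamma_1(N))$, $p\nmid N$, be eigenforms with nebentypes $\chi_f,\chi_g$, such that $a_p(f)$ is a $p$-adic unit and $a_p(g)$ is not. Let $\psi$ be a Hecke character of $K$ of infinity type $(-1,0)$ and modulus $\mathfrak c\fp$, where $N_\psi:=|d_K|\,\mathbf N\mathfrak c$ divides $N$. With $\omega$ the Teichm\"uller character, we assume:
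\begin{itemize}
\item[(\textbf{SD})] The theta series of $\psi$ has nebentype $(\chi_f\chi_g)^{-1}\omega^{2a}$ for some $a\in\Z$.
\end{itemize}

Let $\cO$ be the ring of integers of a large enough finite extension of $\Q_p$, with uniformiser $\varpi$ and residue field $\F$. Let $T_f$ and $T_g$ be the rank-two quotients of Tate modules attached to $f$ and $g$ (see \S\ref{ss:norm}). Let $\xi$ be the character $\Fr_\fl\mapsto\psi(\fl)\omega^{-a}(\mathbf N\fl)$ of $G_K$, and put
\[
M=T_f\otimes T_g\otimes\xi(-1),\qquad V=M[1/p],\qquad \Mb=M/\varpi M .
\]
By (\textbf{SD}), the conjugate $M^c$ is isomorphic to $\Hom(M,\cO(1))$. In the notation of \cite[\S3]{ABCL}, our $\psi$ is $\psi_0$, our $\xi^{-1}$ is $\varphi_{0,\fP}$, and $M$ is $T_f^*\otimes T_g^*(\varphi_{0,\fP}^c)(2)$.

Write $K[r]$ for the maximal $p$-extension of $K$ in the ring class field of conductor $r$, and $R_r=\Gal(K[r]/K)$. Let $\cN$ be the set of square-free products of primes $q\nmid Np$ that split in $K$. Put $\Gamma=\Gal(K[p^\infty]/K)$ and $\Lambda=\cO[[\Gamma]]$. Fix a topological generator $\gamma$ of $\Gamma$, and set $w_n=\gamma^{p^n}-1$ and $\Phi_n=w_n/w_{n-1}$. For $m\in\cN$ we let $G_K$ act on every $\Lambda[R_m]$-module through the inverse of the tautological character, and we put
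\[
\TT_m=M\otimes\Lambda[R_m],\qquad \TT=\TT_1 .
\]
Shapiro's lemma gives $H^1(K,\TT_m/w_{n-1})=H^1(K[mp^n],M)$. Corestriction is induced by the projections of group rings, and restriction from $K[mp^{n-1}]$ to $K[mp^n]$ by multiplication by $\Phi_{n-1}$.

\subsection{Main results}

\subsubsection{} The first two results construct the Euler system. They allow any non-unit $a_p(g)$.

\begin{lthm}[\S\ref{ss:norm}]\label{thmA}
Diagonal cycles give classes $z_{n,m}\in H^1(K[mp^n],M)$, for $n\ge1$ and $m\in\cN$, such that
\begin{align}
\cor z_{n+1,m}&=a_p(g)\,z_{n,m}-\chi_g(p)\res z_{n-1,m}&&(n\ge2),\label{eq:wild}\\
\cor z_{n,mq}&=\cP_q\,z_{n,m}&&(q\text{ prime},\ mq\in\cN).\label{eq:tame}
\end{align}
For either prime $\fq\mid q$, the element $\cP_q\in\Lambda[R_m]$ is congruent modulo $q-1$ to a unit times $\det(\Fr_\fq-1\mid\TT_m)$.
\end{lthm}

Put $C_{g,n}=\left(\begin{smallmatrix}a_p(g)&1\\-\chi_g(p)\Phi_n&0\end{smallmatrix}\right)$.

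\begin{lthm}[\S\ref{s:signed}]\label{thmB}
There are unique $z_m^\sharp,z_m^\flat\in H^1(K,\TT_m)$ such that, for all $n\ge2$,
\[
\begin{pmatrix}z_{n,m}\\-\chi_g(p)\res z_{n-1,m}\end{pmatrix}
=C_{g,n-1}\cdots C_{g,1}\begin{pmatrix}z_m^\sharp\\ z_m^\flat\end{pmatrix}
\quad\text{in }H^1(K,\TT_m/w_{n-1})^{2}.
\]
They satisfy $\cor z_{mq}^\bullet=\cP_q\,z_m^\bullet$ for $\bullet\in\{\sharp,\flat\}$.
\end{lthm}

\subsubsection{} Let $\fS^\bullet$ and $\fX^\bullet$ be the signed Selmer group and the dual signed Selmer group of Definition~\ref{def:Sel}. They are denoted $H^1_{\bullet,\bullet}(K[p^\infty],M)$ and $X_{\bullet,\bullet}(K[p^\infty],A)$ in \cite{ABCL}. Hypothesis (\textbf{BI}) consists of three conditions.
\begin{itemize}
\item[(\textbf{BI}$_0$)] $\Mb$ is an absolutely irreducible representation of $G_K$.
\item[(\textbf{BI}$_1$)] Some $\sigma_0\in G_K$ fixes the ray class field of conductor $p^\infty$ and has $M/(\sigma_0-1)M\cong\cO$.
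\item[(\textbf{BI}$_2$)] Some $\tau_0\in G_K$ acts on $M$ by a scalar that is not $1$ modulo $\varpi$.
\end{itemize}

\begin{lthm}[\S\ref{ss:bound}]\label{thmC}
Assume $a_p(g)=0$ and let $\bullet\in\{\sharp,\flat\}$. Then $z_1^\bullet\in\fS^\bullet$. If \textup{(\textbf{BI})} holds and $z_1^\bullet$ is not $\Lambda$-torsion, then $\fS^\bullet$ and $\fX^\bullet$ have rank one over $\Lambda$, and
\[
\Char_\Lambda(\fX^\bullet_{\mathrm{tors}})\supseteq\Char_\Lambda(\fS^\bullet/\Lambda z_1^\bullet)^2 .
\]
\end{lthm}

This is \cite[Theorem~D]{ABCL}, for the same classes $z_1^\bullet$ (Remark~\ref{rem:compare}). The further hypotheses $(\mathbf H^0)$ and $(\mathbf H^0_-)$ made there always hold (\S\ref{ss:cocycles}).

\subsubsection{} The proof is simplified in three places.

First, we use one cycle for all conductors $mp^n$: an elliptic curve with three cyclic subgroups is sent to its three quotients. Both norm relations then follow by counting subgroups. We do not need the formalism of \cite{Loe}, the curves of level $\Gamma_0(m^2)$, or the comparison of towers in \cite[Appendix~A]{ABCL}.

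Second, every cohomology class that occurs has a canonical cocycle. This reduces Theorem~\ref{thmB} to a lemma on a recurrence, and no unbounded classes or distribution spaces appear.

Third, the Kolyvagin argument uses only the plain derivative classes. It needs no transverse condition, no Cassels--Tate pairing and no self-duality of the signed local conditions. Each auxiliary prime has two places in $K$, so each step bounds one elementary divisor of $\fX^\bullet$ and uses up two. This is the source of the exponent $2$.

\subsubsection{} Besides standard facts on modular Galois representations and Galois cohomology, we quote three published results. These are the patching of CM Hecke modules (Proposition~\ref{prop:LLZ}), the construction of the Coleman maps (\S\ref{ss:Col}), and the theorem that Abel--Jacobi classes lie in $H^1_g$. All three are used in \cite{ABCL}, and the first two are needed to state Theorem~\ref{thmC}.

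Several ideas are borrowed. From \cite{ABCL} we take the cycles for $m=1$, the passage from two relations to \eqref{eq:wild}, and the use of characters of one parity in \S\ref{ss:local}. Tame relations modulo $q-1$ for diagonal cycles appear in \cite{ACR,CD}. Lemma~\ref{lem:lift} is a form of the factorisation of Pollack and Sprung \cite{Pol,Spr}; see also \cite[Theorem~3.4]{BBL}. The derivative classes and the induction follow Kolyvagin, Kato and Rubin \cite{Kol,Kat,Rub}, and the specialisation of $\Lambda$ follows Mazur--Rubin \cite[\S5.3]{MR} and Howard \cite{How}. The idea of running an anticyclotomic argument with split primes is that of \cite{JNS}, whose results are reported in \cite[\S8]{ACR}. We have not seen its proofs, and they may overlap with \S\S\ref{ss:spec}--\ref{ss:bound}.

\section{Diagonal cycles and triples of subgroups}\label{s:cycles}

In this section we define the cycles and compute their pushforwards. Throughout, $r=mp^n$ with $m\in\cN$ and $n\ge1$.

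\subsection{Modular curves}
Our modular curves are compact and defined over $\Q$, and we describe them away from the cusps. Each point includes a pair $(E,t)$ of an elliptic curve and a point of order $N$. Such pairs have no automorphisms, since $N\ge5$. A quotient $E/D$ always carries the image of the level structure at the primes not dividing $\#D$.

Let $X=X_1(N)$, and let $X'$ classify $(E,t,C)$ with $C$ a subgroup of order $p$. An \emph{$r$-frame} on $E$ is a basis $(P_\ell,Q_\ell)$ of $E[\ell^i]$ for each prime power $\ell^i\,\|\,r$.
\begin{itemize}
\item $Y_r$ classifies $(E,t)$ with an $r$-frame up to $(P_\ell,Q_\ell)\sim(bP_\ell,bQ_\ell)$. Let $C_1,C_2,C_3$ be generated by the $P_\ell$, the $P_\ell+Q_\ell$ and the $Q_\ell$ respectively. Then $Y_r$ also classifies $(E,t)$ with three cyclic subgroups of order $r$, any two of which meet trivially.
\item $X_r$ classifies $(E,t)$ with an $r$-frame up to $(P_\ell,Q_\ell)\sim(bP_\ell,bQ_\ell+b'P_\ell)$. Let $\zeta_\ell$ be the Weil pairing of $P_\ell$ and $Q_\ell$. In the coordinates $P=(P_\ell)$ and $\zeta=(\zeta_\ell)$,
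\begin{equation}\label{eq:quot}
X_r=\bigl(X_1(Nr)\times\operatorname{Spec}\Q(\mu_r)\bigr)/(\Z/r)^\times,\qquad b\cdot(P,\zeta)=(bP,\zeta^{b^2}).
\end{equation}
Here a $\Gamma_1(Nr)$-structure is the embedding $\frac1{Nr}\Z/\Z\to E$ with $1/N\mapsto t$ and $1/\ell^i\mapsto P_\ell$.
\end{itemize}

Correspondences act covariantly. For a prime $\ell$ not dividing the level, $\rT_\ell x=\sum_{\#D=\ell}x/D$ and $\rS_\ell x=x/E[\ell]$. On $X'$, the operator $\rU_p$ sums over the subgroups $D\neq C$ of order $p$, and $E/D$ carries the image of $C$. On $X_r$ it sums over the $D\not\subset\langle P_p\rangle$ of order $p$, and $E/D$ carries the image of $P_p$ and the same $\zeta_p$.

The map $\pi_1\colon X_{rp}\to X_r$ multiplies $(P_p,Q_p)$ by $p$. For a prime $q\nmid Nr$, the maps $\pi_1,\pi_2\colon X_{rq}\to X_r$ forget the frame at $q$ and send $E$ to $E$ and to $E/\langle P_q\rangle$ respectively. All three maps commute with $\rU_p$.

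\subsection{The cycles}

\begin{defn}
Let $\Delta_r$ be the pushforward of $[Y_r]$ under the map
\[
(x_1,x_2,x_3)\colon Y_r\longrightarrow X'\times X\times X_r,\qquad x_i=E/C_i .
\]
The subgroup on $E/C_1$ is the image of $E[p]$. The frame on $E/C_3$ is the image of $(P_\ell,Q_\ell')$, where $Q'_\ell\in E[\ell^\infty]$ and $\ell^iQ_\ell'=Q_\ell$. Define $\widetilde\Delta_r$ in the same way, with $E/pC_2$ as the second coordinate.
\end{defn}

\begin{proposition}\label{prop:wild}
We have
\begin{align*}
(1,1,\pi_1)_*\Delta_{rp}&=(\rU_p,\rT_p,\rU_p)\Delta_r-(\rU_p,\rS_p,\rU_p)\widetilde\Delta_r,\\
(1,1,\pi_1)_*\widetilde\Delta_{rp}&=p\,(\rU_p,1,\rU_p)\Delta_r .
\end{align*}
If $n\ge2$ and $d\in1+p^{n-1}\Z_p$, then $\widetilde\Delta_r$ is fixed by $(1,1,\delta_d)$, where $\delta_d$ replaces $(P_p,Q_p)$ by $(dP_p,Q_p)$.
\end{proposition}

\begin{proof}
A point of $Y_{rp}$ above a given point of $Y_r$ is a choice of cyclic groups $C_i'\supset C_i$ of order $rp$. There are $p$ choices for each $i$, and they are independent. After applying $\pi_1$, the third coordinate is $E/C_3'$ with the image of $P_p$ and with the original $\zeta_p$. So the $i$-th coordinate depends only on the choice of $C_i'$.

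Summing over $C_1'$ and over $C_3'$ gives $\rU_px_1$ and $\rU_px_3$. The sum over $C_2'$ is $\rT_px_2$ without the term $E/(C_2+E[p])=\rS_p(E/pC_2)$. This proves the first formula. For $\widetilde\Delta_{rp}$, all $p$ choices of $C_2'$ give $E/C_2$, which proves the second.

Finally, the automorphism $\delta_d$ of $Y_r$ preserves $C_1$, $pC_2$ and $C_3$, and it induces $\delta_d$ on the third coordinate.
\end{proof}

\begin{proposition}\label{prop:tame}
Let $q\nmid Nr$ be prime. Write $\rT_{(i)}$ and $\rS_{(i)}$ for $\rT_q$ and $\rS_q$ acting on the $i$-th factor. Then
\begin{align*}
(1,1,\pi_1)_*\Delta_{rq}&=\Bigl(\rT_{(1)}\rT_{(2)}\rT_{(3)}-\sum_{i}\rS_{(i)}^{-1}\rT_{(i)}^2+2(q+1)\Bigr)\Delta_r,\\
(1,1,\pi_2)_*\Delta_{rq}&=(q-1)\bigl(\rS_{(3)}\rT_{(1)}\rT_{(2)}-\rT_{(3)}\bigr)\Delta_r .
\end{align*}
\end{proposition}

\begin{proof}
The fibre of $Y_{rq}$ over $y\in Y_r$ consists of the triples of \emph{distinct} subgroups $D_1,D_2,D_3$ of order $q$. Hence the first cycle is swept out by $\sum(x_1/D_1,x_2/D_2,x_3/D_3)$, summed over such triples, as $y$ runs over $Y_r$.

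The curve of pairs $(y,D)$ has the automorphism $(y,D)\mapsto(y',D')=(y/D,E[q]/D)$. We have $x_i(y)/D=x_i(y')$ and $x_i(y)=\rS_q^{-1}(x_i(y')/D')$. Changing variables, we see that
\[
\sum_D(x_1/D,x_2/D,x_3/D)\ \text{ sweeps out }(q+1)\Delta_r,\qquad
\sum_D(x_1/D,x_2/D,x_3)\ \text{ sweeps out }\rS_{(3)}^{-1}\rT_{(3)}\Delta_r .
\]
So the triples with $D_1=D_2$ and $D_3$ arbitrary contribute $\rS_{(3)}^{-1}\rT_{(3)}^2\Delta_r$, and likewise for the other two pairs. Inclusion--exclusion gives the first formula.

Under $\pi_2$ the third coordinate becomes $\rS_qx_3$, for each of the $q-1$ choices of $D_3$. Summing over $D_1\ne D_2$ gives the second formula.
\end{proof}

\section{Diagonal classes over ring class fields}

We now turn the cycles into Galois cohomology classes and prove Theorem~\ref{thmA}. For a curve $Z$, put $\Ta(Z)=H^1_{\text{\'et}}(Z_{\overline\Q},\cO(1))$. Put $B_r=\cO[R_r]$, and write $\cor$ for the projections between these rings.

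\subsection{Normalised cocycles}\label{ss:cocycles}
By Fontaine's theorem \cite[Theorem~2.6]{Edi}, inertia at $p$ acts on $T_g/\varpi$ through the two fundamental characters of level two. At each $v\mid p$, the modules $\Mb$ and $\Mb^c$ are extensions of twists of $T_g/\varpi$ by characters of $G_{\Q_p}$, because $f$ is ordinary. Such characters take values in $\F_p^\times$ on inertia. Therefore:
\begin{equation}\label{eq:inertia}
\text{a lift of a generator of tame inertia at $v\mid p$ has no eigenvalue $1$ on $\Mb$ or on $\Mb^c$.}
\end{equation}
This implies the hypotheses $(\mathbf H^0)$ and $(\mathbf H^0_-)$ of \cite{ABCL}.

Fix one such lift $\tau\in G_K$. Then $\tau-1$ is bijective on $M\otimes B$ and on its Cartier dual, for every finitely generated $\Lambda[R_m]$-module $B$. So each class in $H^1(K,-)$ of these modules has a unique cocycle that vanishes at $\tau$. \emph{We identify each global class with this cocycle.} In particular, a class comes from a submodule $M\otimes B'$ exactly when its values lie in $M\otimes B'$, and $H^1(K,M\otimes B)$ is torsion-free if $B$ is.

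At a place $v\nmid p$, the Weil--Deligne representation of $V$ is pure of weight $-1$ \cite{Car}. By local duality and the Euler characteristic formula,
\begin{equation}\label{eq:pure}
H^i(K',V)=0\quad\text{for all $i$ and all finite extensions $K'/K_v$.}
\end{equation}
If $v\nmid Nmp$, then $\Fr_v$ has no fixed vector in $(M\otimes B_r)(-1)$, again by weights. Passing to the limit over $n$, we find that every class in $H^1(K,\TT_m)$ is unramified outside $Nmp$.

\subsection{Patching}
Choose a prime $\fq$ above each prime $q\in\cN$, and put $\mathfrak r=\fp^n\prod_{q\mid m}\fq$. Let $b\mapsto[b]$ be the projection of $(\Z/r)^\times=(\cO_K/\mathfrak r)^\times$ onto its maximal $p$-quotient. It extends uniquely to the ideals prime to $\mathfrak r$, since $p$ divides neither the class number nor $\#\cO_K^\times$. By class field theory, $\Fr_\fl\mapsto[\overline\fl/\fl]^{1/2}$ identifies $R_r$ with this quotient. Define characters with values in $B_r^\times$ by
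\[
\Psi_r(\fl)=\psi(\fl)[\fl],\qquad \theta_r(b)=\omega^{-a}(b)[b]^{-1/2},\qquad \xi_r(\fl)=\Psi_r(\fl)\theta_r(\mathbf N\fl).
\]
Then $G_K$ acts on $\xi\otimes B_r$ through $\xi_r$. The theta series $\Theta_r$ of $\Psi_r$, with modulus $\mathfrak{cr}$, has level $N_\psi r$ and nebentype $(\chi_f\chi_g)^{-1}\theta_r^{-2}$. As a Galois character $\psi$ is unramified at $\fpb$, so
\begin{equation}\label{eq:ram}
\xi/\xi^c=\psi/\psi^c\equiv\omega^{2a+1}\not\equiv1\pmod\varpi\quad\text{on inertia at }\fp .
\end{equation}

Let $\pr_1$ and $\pr_2$ be the degeneracy maps from level $\Gamma_1(N'\ell)$ to level $\Gamma_1(N')$ given by $z\mapsto z$ and $z\mapsto\ell z$.

\begin{proposition}[Lei--Loeffler--Zerbes]\label{prop:LLZ}
There are $G_K$-equivariant maps $\nu_r^0\colon\Ta(X_1(N_\psi r))\to B_r(\Psi_r)$, with image generating $B_r$, through which the Hecke and diamond operators act by their eigenvalues on $\Theta_r$. They satisfy
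\[
\cor\circ\,\nu^0_{rp}=\nu_r^0\,\pr_{1*},\qquad
\cor\circ\,\nu^0_{rq}=\nu_r^0\,\pr_{1*}-q^{-1}\Psi_r(\fq)\,\nu_r^0\,\pr_{2*}.
\]
\end{proposition}

\begin{proof}
This is \cite[Corollary~5.2.6]{LLZ2}. That paper assumes $p\ge5$, so we recall the argument, which applies to every odd $p$. Let $H_r$ be the tensor product of $\Ta(X_1(N_\psi r))$ with $B_r$ over the Hecke algebra. The displayed formulas define a transitive system of maps between the $H_r$ \cite[\S3.3]{LLZ2}.

By \eqref{eq:ram}, the residual representation of $\Theta_r$ is irreducible and $p$-distinguished. Since $\Theta_r$ is ordinary, $H_r$ is free of rank two over $B_r$ (\cite[Theorem~2.1]{Wil}, \cite[Proposition~3.3.1]{EPW}). By \eqref{eq:ram} again, $H_r$ is the direct sum of two free rank-one modules on which $G_K$ acts by $\Psi_r$ and $\Psi_r^c$. The transition maps are surjective. At $q$ this is Ihara's lemma \cite[Lemmas~4.2.1, 4.2.4]{LLZ2}, and at $p$ it holds because $\pr_1$ is totally ramified at a cusp. By compactness the $\Psi_r$-summands have compatible generators, and these define $\nu_r^0$.
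\end{proof}

To pass from $N_\psi$ to $N$, compose $\nu^0_r$ with any fixed $\Lambda$-linear combination of the degeneracy maps $z\mapsto dz$, where $d\mid N/N_\psi$. The equivariance and the two relations persist, and we keep the name $\nu_r^0$.

\begin{lemma}\label{lem:nu}
There are $G_K$-equivariant maps $\nu_r\colon\Ta(X_r)\to\xi\otimes B_r$ with the following properties, where $q\in\cN$ is a prime not dividing $r$.
\begin{enumerate}
\item[(i)] Through $\nu_r$, the operators $\rT_q$, $\rS_q$ and $\delta_d$ act by $\xi_r(\fq)+\xi_r(\fqb)$, $(\chi_f\chi_g)^{-1}(q)$ and $[d]^{1/2}$. Here $d\in1+p\Z_p$ is taken to be $1$ modulo $m$. The operator $\rU_p$ acts by a unit $u_r$, and the $u_r$ are compatible under $\cor$.
\item[(ii)] $\cor\circ\,\nu_{rp}=\nu_r\pi_{1*}$ and $\cor\circ\,\nu_{rq}=\nu_r\pi_{1*}-\xi_r(\fqb)^{-1}\nu_r\pi_{2*}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix compatible roots of unity, so that the geometric components of $X_1(Nr)\times\operatorname{Spec}\Q(\mu_r)$ are indexed by $b\in(\Z/r)^\times$. On the component $b$, take the map $\theta_r(b)\nu_r^0$. The formula for the nebentype of $\Theta_r$ shows that the sum of these maps is invariant under the action in \eqref{eq:quot}. The stabiliser of a component is a $2$-group and $p$ is odd, so $\Ta(X_r)$ is the module of coinvariants of this action. This defines $\nu_r$.

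The operators $\Fr_\fl$, $\rT_q$, $\rS_q$ and $\delta_d$ multiply $b$ by $\mathbf N\fl$, $q$, $q^2$ and $d$. On $X_1(Nr)$ they act as $\Fr_\fl$, $\rT_q$, $\langle q\rangle$ and the diamond operator of $d$ at $p$. The operator $\rU_p$ multiplies $b$ by $p$ modulo $m$ and by $1$ modulo $p^n$, and its eigenvalue on $\Theta_r$ is the unit $\Psi_r(\fpb)$. This gives the equivariance and (i).

The map $\pi_1$ is $\pr_1$ and preserves $b$. The map $\pi_2$ is $\langle q\rangle\pr_2$ and multiplies $b$ by $q$. Since $\langle q\rangle$ has eigenvalue $q^{-1}\Psi_r(\fq)\Psi_r(\fqb)$, we obtain (ii).
\end{proof}

\subsection{Norm relations}\label{ss:norm}
Let $\alpha$ be the unit root of the Hecke polynomial of $f$ at $p$. Fix Hecke- and Galois-equivariant surjections $\pr_f\colon\Ta(X')\to T_f$ and $\pr_g\colon\Ta(X)\to T_g$, with $\rU_p$ acting on $T_f$ by $\alpha$. For $\ell\nmid Np$, the element $\Fr_\ell$ has trace $a_\ell(f)$ and determinant $\ell\chi_f(\ell)$ on $T_f$, and similarly for $g$.

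Since $T_g/\varpi$ is irreducible, there is a prime $\ell\nmid Np$ for which $a_\ell(g)-\ell-1$ is a unit. Consider the correspondence
\[
\epsilon=(\rU_p-p,\ \rT_\ell-\ell-1,\ \rU_p^2-p^2)\quad\text{on }X'\times X\times X_r .
\]
Each entry kills $H^2$ of its curve. For the third entry, note that $\rU_p^2$ preserves each geometric component of $X_r$. By the K\"unneth formula, $\epsilon$ kills $H^4$ of the product. Its eigenvalue $\epsilon_r=(\alpha-p)(a_\ell(g)-\ell-1)(u_r^2-p^2)$ is a unit. For a one-cycle $Z$ we may therefore set
\[
\cl_r(Z)=\epsilon_r^{-1}(\pr_f\otimes\pr_g\otimes\nu_r)\,\mathrm{AJ}(\epsilon Z)\in H^1(K,M\otimes B_r),
\]
where $\mathrm{AJ}$ is the \'etale Abel--Jacobi map followed by the K\"unneth projection to $H^1\otimes H^1\otimes H^1$. All correspondences in Propositions~\ref{prop:wild} and~\ref{prop:tame} commute with $\epsilon$.

\begin{defn}
Put $z_{n,m}=(\alpha u_r)^{-n}\cl_r(\Delta_r)$ and $\tilde z_{n,m}=(\alpha u_r)^{-n}\cl_r(\widetilde\Delta_r)$.
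\end{defn}

\begin{remark}\label{rem:compare}
For $m=1$ these are the classes of \cite[\S3.4]{ABCL}. The curves $Y_{p^n}$ and $X_{p^n}$ are called $X_{Z,n}$ and $X(U_n)$ there, and the three matrices that twist the diagonal embedding give the quotients by $C_1,C_2,C_3$. A different Hecke operator is used there to make the cycle null-homologous. It commutes with $\epsilon$, so both give the same class after division by their eigenvalues. The passage from level $N$ to level $N_\psi$ is implicit there, which is why we allow any combination of degeneracy maps. For $m>1$ our tame level is different, but Theorem~\ref{thmC} mentions only $m=1$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Proposition~\ref{prop:wild} and Lemma~\ref{lem:nu} give
\[
\cor z_{n+1,m}=a_p(g)z_{n,m}-\chi_g(p)\tilde z_{n,m},\qquad \cor\tilde z_{n+1,m}=p\,z_{n,m}\qquad(n\ge1).
\]
For $n\ge2$ they also show that the values of $\tilde z_{n,m}$ are fixed by $\ker(R_r\to R_{r/p})$. Hence $\tilde z_{n,m}=\res z'$ for some class $z'$. Corestricting gives $pz'=pz_{n-1,m}$, so $z'=z_{n-1,m}$. This proves \eqref{eq:wild}.

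Let $t_i$ and $s_i$ be the eigenvalues of $\rT_{(i)}$ and $\rS_{(i)}$, so that $s_1s_2s_3=1$. Proposition~\ref{prop:tame} and Lemma~\ref{lem:nu} give \eqref{eq:tame} with
\[
\cP_q=t_1t_2t_3-\sum_it_i^2/s_i+2(q+1)-(q-1)\xi_r(\fqb)^{-1}(s_3t_1t_2-t_3).
\]
These elements are compatible in $n$, so we may work in $\Lambda[R_m]$. Let $b$ be either $\xi_r(\fq)$ or $\xi_r(\fqb)$. Modulo $q-1$ we have $t_3\equiv b+s_3/b$, and the determinant at the corresponding prime is congruent to
\[
1-t_1t_2b+(t_1^2s_2+t_2^2s_1-2s_1s_2)b^2-s_1s_2t_1t_2b^3+s_1^2s_2^2b^4
\equiv s_1s_2b^2\Bigl(\sum_it_i^2/s_i-t_1t_2t_3-4\Bigr).
\]
The right side is congruent to $-s_1s_2b^2\,\cP_q$.
\end{proof}

\section{Signed Iwasawa cohomology classes}\label{s:signed}

Relation \eqref{eq:wild} is a recurrence that holds modulo $w_{n-1}$. We lift it to an exact recurrence. Write $a_p=a_p(g)$ and $\chi=\chi_g(p)$.

\begin{lemma}\label{lem:lift}
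Let $T$ be a free $\Lambda$-module of finite rank. Suppose that $z_n\in T/w_{n-1}T$, $n\ge1$, satisfy $z_{n+1}\equiv a_pz_n-\chi\Phi_{n-1}z_{n-1}$ modulo $w_{n-1}$ for $n\ge2$. Then the $z_n$ have unique lifts $\hat z_n\in T$ with
\begin{equation}\label{eq:rec}
\hat z_{n+1}=a_p\hat z_n-\chi\Phi_{n-1}\hat z_{n-1}\qquad(n\ge2).
\end{equation}
\end{lemma}

\begin{proof}
Take any lifts $\hat z_{n+1}$ and $\hat z_n$. Since $w_{n-1}=\Phi_{n-1}w_{n-2}$, the element $a_p\hat z_n-\hat z_{n+1}$ is $\chi\Phi_{n-1}$ times a lift of $z_{n-1}$. Working downwards, we solve any finite part of \eqref{eq:rec}. A full solution exists because $T$ is compact.

The difference of two solutions has the form $(w_{n-1}h_n)_n$, and \eqref{eq:rec} gives $\chi h_{n-1}=a_ph_n-\Phi_nh_{n+1}$. Both $a_p$ and $\Phi_n$ lie in the maximal ideal of $\Lambda$. By Nakayama's lemma, the submodule generated by the $h_n$ is zero.
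\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Apply the lemma with $T=\TT_m$ to the values $z_{n,m}(\sigma)$, for each $\sigma\in G_K$. The map $(\hat z_n)\mapsto(z_n)$ is a continuous, $\Lambda[R_m]$-linear, $G_K$-equivariant bijection of compact modules. Its inverse therefore takes continuous cocycles to continuous cocycles $\hat z_{n,m}$. Put
\[
z_m^\sharp=\hat z_{1,m},\qquad z_m^\flat=\hat z_{2,m}-a_p\hat z_{1,m}.
\]
By \eqref{eq:rec}, the matrix $C_{g,n-1}\cdots C_{g,1}$ sends $(z_m^\sharp,z_m^\flat)$ to $(\hat z_{n,m},-\chi\Phi_{n-1}\hat z_{n-1,m})$. So the identities in the theorem say exactly that each $\hat z_{n,m}$ lifts $z_{n,m}$. This proves existence and uniqueness. The tame relation follows from \eqref{eq:tame} and uniqueness.
\end{proof}

\section{Application to the main conjecture}

This section proves Theorem~\ref{thmC}. We assume $a_p(g)=0$ and fix $\bullet\in\{\sharp,\flat\}$.

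\subsection{Coleman maps and Selmer groups}\label{ss:Col}

\subsubsection{} At $v\mid p$, let $\sF^-T_f$ be the unramified rank-one quotient of $T_f$ and $\sF^+T_f$ its kernel. These define $\sF^\pm M$ and $\sF^\pm\TT_m$. Let $U$ be $M$ or $\sF^\pm M$. By \eqref{eq:inertia} and local duality, $U/\varpi$ has no $H^0$ and no $H^2$ over $K_v$. Hence $B\mapsto H^1(K_v,U\otimes B)$ is exact on finitely generated $\Lambda[R_m]$-modules. It follows that
\begin{equation}\label{eq:free}
H^1(K_v,U\otimes B)=H^1(K_v,U\otimes\Lambda[R_m])\otimes_{\Lambda[R_m]}B,
\end{equation}
and that $H^1(K_v,U\otimes\Lambda[R_m])$ is flat, hence free. Its rank is that of $U$, by the Euler characteristic formula.

\subsubsection{} Consider the finite-order characters $\eta$ of $\Gamma\times R_m$ whose restriction to $\Gamma$ has order $p^n>1$. Let $\Xi^\sharp$ consist of those with $n$ even and $\Xi^\flat$ of those with $n$ odd. By Weierstrass preparation, an element of a free $\Lambda[R_m]$-module that vanishes on $\Xi^\bullet$ is zero.

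Let $(v,U)$ be $(\fp,\sF^-M)$ or $(\fpb,\sF^+M)$. Up to a power of $\omega$, the module $U$ is an unramified twist of $T_g$. We recall the known facts about its Perrin-Riou regulator $\mathcal L$ over the compositum of $\Q_p(\mu_{p^\infty})$ and the unramified $\Z_p$-extension \cite[\S4]{LZ}. At a finite-order character $\eta$ of conductor $p^i>1$, the value of $\mathcal L(h)$ is a non-zero multiple of $\varphi^i\exp^*(h(\eta))$. In a suitable basis of $\mathbb D_{\rm cris}$, the two coordinates of $\mathcal L$ are Pollack's two half-logarithms times \emph{integral} linear maps $\Col^\sharp$ and $\Col^\flat$ (\cite[\S5]{LLZ1} with \cite[\S4]{LZ}; see \cite[\S2.3]{BL}). These generalise the maps of Kobayashi \cite{Kob}.

By base change they give $\Lambda[R_m]$-linear maps
\[
\Col^\bullet_{v,m}\colon H^1(K_v,U\otimes\Lambda[R_m])\longrightarrow\Lambda[R_m],
\]
each of which lifts $\Col^\bullet_{v,1}$. These are the maps of \cite[\S5.1]{ABCL}. The labels are those of the columns of $C_{g,n}\cdots C_{g,1}$, so the half-logarithm attached to $\Col^\bullet$ is the only one that does not vanish on $\Xi^\bullet$. Thus
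\begin{equation}\label{eq:Col}
\Col^\bullet_{v,m}(h)(\eta)=0\iff\exp^*(h(\eta))=0\qquad(\eta\in\Xi^\bullet).
\end{equation}
In particular $\Col^\bullet_{v,1}\ne0$, by \eqref{eq:free} and because $\exp^*$ is non-zero.

\subsubsection{} Put $\HH_m=H^1(K_\fp,\TT_m)\oplus H^1(K_\fpb,\TT_m)$, and let $\loc_p$ be the localisation map to $\HH_m$. Choose two elements of $H^1(K_\fpb,\TT)$ that map to a basis of $H^1(K_\fpb,\sF^-\TT)$, and lift them to each level $m$. They give a splitting $H^1(K_\fpb,\TT_m)=H^1(K_\fpb,\sF^+\TT_m)\oplus\Lambda[R_m]^2$, written $h'=(h'_+,h'_-)$. Define
\[
\lambda_m\colon\HH_m\longrightarrow\Lambda[R_m]^4,\qquad (h,h')\longmapsto\bigl(\Col^\bullet_{\fp,m}(h\bmod\sF^+),\ \Col^\bullet_{\fpb,m}(h'_+),\ h'_-\bigr).
\]
Then $\lambda_m$ lifts $\lambda:=\lambda_1$, and the image of $\lambda$ has rank four. Let $\WW=\Hom_{\rm cts}(\TT,\mu_{p^\infty})$, with $\Lambda$ acting through $\TT$.

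\begin{defn}\label{def:Sel}
Let $\fS^\bullet$ be the kernel of $\lambda\circ\loc_p$ on $H^1(K,\TT)$. Let $\Sel^\bullet\subset H^1(K,\WW)$ consist of the classes that are trivial at every $v\nmid p$ and annihilate $\ker\lambda$ under the local pairings at $p$. Let $\fX^\bullet$ be its Pontryagin dual, with $\Lambda$ acting through $\Sel^\bullet$.
\end{defn}

These are the groups of \cite[\S5.3]{ABCL}. Indeed, $\ker\lambda$ is the signed condition imposed there at $p$. Away from $p$, \eqref{eq:pure} shows that $H^1_f$ is everything for $M$ and is zero for $A=V/M$. It remains to apply Shapiro's lemma and conjugation by $c$, which carries $A$ to the Cartier dual of $M$.

\begin{lemma}\label{lem:rank}
The $\Lambda$-modules $\fS^\bullet$ and $\fX^\bullet$ are finitely generated and have the same rank.
\end{lemma}

\begin{proof}
Let $G$ be the Galois group of the maximal extension of $K$ unramified outside $Np$. Poitou--Tate duality gives the exact sequence
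\[
0\to\fS^\bullet\to H^1(G,\TT)\to\lambda(\HH_1)\to\fX^\bullet\to H^2(G,\TT)\to\bigoplus_{v\mid Np}H^2(K_v,\TT).
\]
The last term is torsion, because its $\Gamma$-coinvariants $\bigoplus H^2(K_v,M)$ are finite. By the global Euler characteristic formula, the rank of $H^1(G,\TT)$ exceeds that of $H^2(G,\TT)$ by four. This is also the rank of $\lambda(\HH_1)$.
\end{proof}

\subsection{The local conditions at $p$}\label{ss:local}

\begin{proposition}\label{prop:local}
For every $m\in\cN$ we have $\lambda_m(\loc_pz_m^\bullet)=0$. In particular $z_1^\bullet\in\fS^\bullet$.
\end{proposition}

\begin{proof}
Let $\eta\in\Xi^\bullet$ have order $p^n$ on $\Gamma$. By \eqref{eq:rec} with $a_p=0$, the class $\hat z_{n+1,m}$ is $z_m^\bullet$ times a unit and a product of some $\Phi_i$ with $i<n$. So $z_m^\bullet(\eta)$ is a non-zero multiple of $z_{n+1,m}(\eta)$. Abel--Jacobi classes of null-homologous cycles on smooth projective varieties over $p$-adic fields lie in $H^1_g=\ker\exp^*$ \cite[Theorem~5.9]{NN}. Hence $\exp^*$ kills $z_m^\bullet(\eta)$ at both primes above $p$.

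At $\fpb$, let $V'$ be the specialisation of $\sF^-\TT_m[1/p]$ at $\eta$. By \cite[\S3]{BK},
\[
\dim H^1_g(K_\fpb,V')=\dim\mathbb D_{\rm dR}(V')/\mathrm{Fil}^0+\dim H^0(K_\fpb,V')+\dim\mathbb D_{\rm cris}(V'^*(1))^{\varphi=1}.
\]
The first term vanishes because the Hodge--Tate weights are $0$ and $-1$. The second vanishes by \eqref{eq:inertia}. The third vanishes because all slopes lie in $\frac12+\Z$. So the image of $z_m^\bullet$ in the free module $H^1(K_\fpb,\sF^-\TT_m)$ vanishes on $\Xi^\bullet$, and is zero.

The map $\exp^*$ is functorial, and $\mathbb D_{\rm dR}$ preserves injections. By \eqref{eq:Col}, the two remaining coordinates of $\lambda_m(\loc_pz_m^\bullet)$ also vanish on $\Xi^\bullet$.
\end{proof}

\subsection{Specialising $\Lambda$}\label{ss:spec}
From now on we drop $\bullet$ from the notation, and we assume (\textbf{BI}) and $z_1\neq0$. Let $x,y$ generate the maximal ideal of $\Lambda$, and put $\fP=(x)$. Write
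\[
\fX_\fP\cong\bigoplus_{i=1}^t\Lambda_\fP/x^{a_i},\qquad \infty\ge a_1\ge\dots\ge a_t\ge1,
\]
where $x^\infty=0$. Let $e$ be the largest integer such that $x^e$ divides every value of the cocycle $z_1$. Our aim is the following estimate.

\begin{theorem}\label{thm:estimate}
We have $a_2+a_4+a_6+\cdots\le e$.
\end{theorem}

\subsubsection{} The first step separates $\TT$ from its conjugate $\TT^c\cong\Hom_\Lambda(\TT,\Lambda(1))$.

\begin{lemma}\label{lem:separate}
Some element of $\Lambda[G_K]$ acts as $0$ on $\TT^c$ and as a scalar $\beta\in\Lambda\smallsetminus\fP$ on $\TT$.
\end{lemma}

\begin{proof}
By (\textbf{BI}$_0$), Burnside's theorem and Nakayama's lemma, $\Lambda[G_K]$ surjects onto $\End(\TT)$ and onto $\End(\TT^c)$. So both representations are absolutely irreducible over the residue field $k(\fP)$ of $\Lambda_\fP$.

Suppose that they are isomorphic over $k(\fP)$. They differ by the twist $\mu=(\xi/\xi^c)\kappa^{-2}$, where $\kappa\colon G_K\to k(\fP)^\times$ is the tautological character. Then $\mu^4=1$, and $\mu$ occurs in $\End(T_f\otimes T_g)\otimes k(\fP)$. If $\fP=(\varpi)$, this is impossible because $\mu$ has infinite order. Otherwise $\mu$ is crystalline at $\fp$ and of finite order, hence unramified at $\fp$. This contradicts \eqref{eq:ram}.

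By the density theorem and Nakayama's lemma, $\Lambda_\fP[G_K]$ therefore surjects onto $\End(\TT_\fP)\times\End(\TT^c_\fP)$. Take a preimage of $(1,0)$ and clear denominators.
\end{proof}

\subsubsection{} For a large integer $j$, put $\fQ=(x-y^j)$ and $S=\Lambda/\fQ$. This is a discrete valuation ring with uniformiser $y$ and residue field $\F$. In $S$, the element $x$ has valuation $j$, and a fixed element of $\Lambda\smallsetminus\fP$ has valuation independent of $j$ once $j$ is large. For a fixed finitely generated $\Lambda$-module $Z$ and large $j$, the module $Z[\fQ]$ lies in the maximal finite submodule of $Z$.

Put $b_i=\min(a_i,e+1)$. The structure theorem gives a map $\phi\colon\fX\to\bigoplus_i\Lambda/x^{b_i}$ with finite cokernel. We can thus fix an integer $C$ such that, for all large $j$,
\begin{equation}\label{eq:C}
y^C\in\beta S,\qquad\text{and $y^C$ kills }\coker\phi,\ \ (\coker\lambda)[\fQ]\ \text{ and }\ H^2(K_v,\TT)[\fQ]\text{ for }v\mid N .
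\end{equation}
Put $M_k=\TT\otimes_\Lambda S/y^k$. Its Cartier dual is $\WW[\fQ,y^k]\cong M_k^c$. Comparing normalised cocycles, we have $H^1(K,\WW)[\fQ,y^k]=H^1(K,M_k^c)$.

\begin{lemma}\label{lem:Y}
For each large $j$ there are an integer $k_0\ge1$ and a finite $S$-submodule $\cY\subset H^1(K,M^c_{k_0})$ with the following properties.
\begin{enumerate}
\item[(i)] $\cY$ contains a copy of $\bigoplus_iS/y^{jb_i-2C}$.
\item[(ii)] Every $s\in\cY$ is unramified outside $Np$ and trivial at every $v\mid N$.
\item[(iii)] At $p$, every $s\in\cY$ annihilates the kernel of $\lambda\colon\HH_1\otimes S/y^{k_0}\to(S/y^{k_0})^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $\phi\otimes S$ contains $y^C\bigoplus_iS/y^{jb_i}$. Its dual is an isomorphic finite module $\cY_0\subset\Sel[\fQ]$. Put $\cY=y^C\cY_0$, so that (i) holds.

Let $s\in\cY_0$. Its cocycle vanishes on inertia outside $Np$. For $v\mid N$, the kernel of $H^1(K_v,\WW[\fQ])\to H^1(K_v,\WW)$ is dual to $H^2(K_v,\TT)[\fQ]$. So $y^Cs$ is trivial in $H^1(K_v,\WW[\fQ])=\varinjlim_kH^1(K_v,M_k^c)$.

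At $p$, the class $s$ defines a character of $\lambda(\HH_1)\otimes S$. The kernel of $\lambda(\HH_1)\otimes S\to S^4$ is $(\coker\lambda)[\fQ]$. So the character defined by $y^Cs$ is the pullback of a continuous character of $S^4$. Since $\cY$ is finite, (ii) and (iii) hold for large $k_0$.
\end{proof}

\subsection{Kolyvagin classes}
Fix a large $j$ and an integer $k\geq k_0$. The \emph{valuation} $\mathrm v$ of an element of $M_k$ is the largest $i\le k$ such that it lies in $y^iM_k$. The valuation of a cocycle is the least valuation of its values.

Let $L/K$ be the finite extension cut out by $M_k$, $M_k^c$ and $\mu_{p^k}$. Call a prime $q\in\cN$ \emph{admissible} if some $\fq\mid q$ has a Frobenius element $F\in G_L\sigma_0$. From now on $\fq$ denotes such a prime. Since $\sigma_0$ acts trivially on $\Lambda$ and $\mu_{p^\infty}$, we have $p^k\mid q-1$ and
\begin{equation}\label{eq:rankone}
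M_k/(F-1)M_k\cong M_k^c/(F-1)M_k^c\cong S/y^k .
\end{equation}
Indeed, $F-1$ has elementary divisors $1,1,1,0$ on $M_k$ by (\textbf{BI}$_1$), and so also on its dual.

The group $R_q$ is cyclic, and its order $n_q$ is the $p$-part of $q-1$. The extension $K[q]/K$ is totally ramified at $\fq$. We may therefore take $F$ trivial on $K[q]$, and choose $\iota$ in the inertia group at $\fq$ that acts on $\cO[R_q]$ as a generator $\gamma_q$ of $R_q$. Put $D_q=\sum_{i=0}^{n_q-1}i\gamma_q^i$ and $\sN_q=\sum_{i=0}^{n_q-1}\gamma_q^i$, so that
\[
(\gamma_q-1)D_q=n_q-\sN_q .
\]
For a square-free product $m$ of admissible primes, $R_m=\prod_{q\mid m}R_q$. Put $D_m=\prod_{q\mid m}D_q$ and $\sN_m=\prod_{q\mid m}\sN_q$.

\begin{lemma}\label{lem:derive}
There is a unique $\kappa_m\in H^1(K,M_k)$ with $D_mz_m=\sN_m\kappa_m$ as cocycles with values in $M_k[R_m]$. Moreover:
\begin{enumerate}
\item[(i)] If $\kappa_m=y^i\kappa'$ with $\kappa'\in H^1(K,M_{k-i})$, then $\kappa'$ is unramified outside $Nmp$, and $\lambda(\loc_p\kappa')=0$ in $(S/y^{k-i})^4$.
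\item[(ii)] If $q\nmid m$ is admissible, then $\kappa_{mq}(\iota)$ is a unit times $\adj(F-1)\,\kappa_m(F)$, where $\adj$ denotes the adjugate.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $n_q$ and the augmentation of $\cP_q$ vanish in $S/y^k$, by Theorem~\ref{thmA} and \eqref{eq:rankone}. By induction on $m$, for each $q\mid m$,
\[
(\gamma_q-1)D_mz_m=-\sN_q\cP_qD_{m/q}z_{m/q}=-\cP_q\sN_m\kappa_{m/q}=0 .
\]
So $D_mz_m$ takes values in the invariants $\sN_mM_k\cong M_k$. This defines $\kappa_m$.

(i) The cocycle $D_mz_m$ is the image of $\kappa'$ under the injection $S/y^{k-i}\to(S/y^k)[R_m]$ that sends $1$ to $y^i\sN_m$. So $\kappa'$ vanishes on inertia outside $Nmp$, as $z_m$ does. By \eqref{eq:free}, the same injection sends $\lambda(\loc_p\kappa')$ to $D_m\lambda_m(\loc_pz_m)$. This is zero by Proposition~\ref{prop:local}.

(ii) We have $\cor z_{mq}(\iota)=\cP_qz_m(\iota)=0$, so $z_{mq}(\iota)=(\gamma_q-1)b$ for some $b\in\TT_{mq}$. The cocycle $\sigma\mapsto z_{mq}(\sigma)-(\sigma-1)b$ vanishes at $\iota$. It then vanishes on the whole inertia group at $\fq$, whose maximal pro-$p$ quotient is generated by $\iota$. So its value at $F$ is fixed by $\gamma_q$, and lies in $\sN_q\TT_{mq}$. Applying $\cor$ gives
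\[
\cP_q\,z_m(F)\equiv(F-1)\cor b\pmod{n_q\TT_m}.
\]
By Theorem~\ref{thmA}, $\cP_q\equiv u\,(F-1)\adj(F-1)$ modulo $n_q$, for a unit $u$ of $\Lambda[R_m]$.

A split prime has non-trivial Frobenius in $\Gamma$. So $F-1$ is injective on $\Mb\otimes\F[[\Gamma]]$, and hence on $\TT_m/n_q$, which is a successive extension of copies of that module. Cancelling $F-1$ gives $\cor b\equiv u\adj(F-1)z_m(F)$. Therefore
\[
D_qz_{mq}(\iota)=(n_q-\sN_q)b\equiv-\sN_q\,u\adj(F-1)z_m(F)\pmod{n_q}.
\]
Multiply by $D_m$ and reduce to $M_k[R_{mq}]$.
\end{proof}

\subsection{The choice of primes}

\begin{lemma}\label{lem:cheb}
Let $\bar\kappa\in H^1(K,\Mb)$ be non-zero, and let $2C<d\le k$. Let $s_1,s_2\in H^1(K,M_d^c)$ be a basis of a free $S/y^d$-module of rank two. Then there are infinitely many admissible $q$ such that
\begin{enumerate}
\item[(i)] $\bar\kappa(F)\notin(F-1)\Mb$;
\item[(ii)] the image of $Ss_1+Ss_2$ in $H^1_{\rm ur}(K_\fq,M_d^c)\oplus H^1_{\rm ur}(K_\fqb,M_d^c)\cong(S/y^d)^2$ contains $y^{2C}(S/y^d)^2$.
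\end{enumerate}
\end{lemma}

\begin{proof}
The element $\tau_0$ acts by scalars on $M_k$, $M_k^c$ and $\mu_{p^k}$, so it is central in $\Gal(L/K)$. By (\textbf{BI}$_2$) and Sah's lemma, $H^1(L/K,\Mb)=0$. Conjugating by $c$ gives the same for $\Mb^c$. So non-zero classes with these coefficients restrict to non-zero homomorphisms on $G_L$.

Define $s_i^c\in H^1(K,M_d)$ by $s_i^c(\sigma)=s_i(c\sigma c)$. Consider the $G_K$-equivariant homomorphism
\[
(s_1,s_2,s_1^c,s_2^c)\colon G_L\longrightarrow(M_d^c)^2\oplus M_d^2,
\]
and let $I$ be the $S$-span of its image. The reductions of $s_1,s_2$ modulo $y$ are linearly independent, since they correspond to $y^{d-1}s_1$ and $y^{d-1}s_2$. By (\textbf{BI}$_0$), every proper submodule of $(\Mb^c)^2$ satisfies a non-trivial $\F$-linear relation between the two coordinates. So $I$ surjects onto $(\Mb^c)^2$, and hence onto $(M_d^c)^2$. In the same way it surjects onto $M_d^2$. By Lemma~\ref{lem:separate} and \eqref{eq:C}, $I$ contains $y^C\bigl((M_d^c)^2\oplus M_d^2\bigr)$.

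Take coinvariants for $\sigma_0$ and use \eqref{eq:rankone}. For $h\in G_L$ we obtain
\[
A(h)=\begin{pmatrix}s_1&s_2\\ s_1^c&s_2^c\end{pmatrix}(h\sigma_0)=A(1)+\rho(h)\in\mathrm M_2(S/y^d).
\]
Here $\rho$ is a homomorphism, and the span of its image contains $y^C\mathrm M_2(S/y^d)$. Similarly, $\bar\kappa(G_L)$ spans $\Mb$. So there is an additive map $\Mb/(\sigma_0-1)\to\F_p$ that sends $\bar\kappa(h\sigma_0)$ to $\ell(h)=\ell(1)+\ell_0(h)$, where $\ell_0\colon G_L\to\F_p$ is a surjective homomorphism.

We claim that some $h$ has $\ell(h)\ne0$ and $\det A(h)\not\equiv0$ modulo $y^{2C+1}$. Suppose not. Let $h_0\in\ker\ell_0$ and $h\in G_L$. Since $p\ge3$, there is $h_1$ with $\ell(h_1)\ne0$ and $\ell(h_1h)\ne0$. Then $\det A$ vanishes modulo $y^{2C+1}$ at $h_1$, $h_1h$, $h_1h_0$ and $h_1hh_0$. Taking the second difference gives
\[
\langle\rho(h_0),\rho(h)\rangle\equiv0\pmod{y^{2C+1}},
\]
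where $\langle\ ,\ \rangle$ is the perfect bilinear form on $\mathrm M_2$ attached to $\det$. As $h$ is arbitrary, $\rho(h_0)\equiv0$ modulo $y^{C+1}$. Thus $\rho$ modulo $y^{C+1}$ factors through $\F_p$, and its image spans a cyclic module. But that span contains $y^C\mathrm M_2(S/y^{C+1})\cong\F^4$. This contradiction proves the claim.

Take a finite Galois extension of $\Q$ that contains $L$ and through which all these cocycles factor. By Chebotarev's theorem, infinitely many primes $\fq$ of degree one have Frobenius $h\sigma_0$ in it. They satisfy (i). The rows of $A(h)$ are the localisations of $(s_1,s_2)$ at $\fq$ and at $\fqb$, so they also satisfy (ii).
\end{proof}

\subsection{The bound}\label{ss:bound}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
Some coordinate of some value of $z_1$ is $x^e$ times an element outside $\fP$. So there is a constant $C'$, independent of $k$ and of large $j$, such that $\mathrm v(\kappa_1)\le je+C'$. Fix a large $j>4C$. Take $\cY$ and $k_0$ as in Lemma~\ref{lem:Y}, and put $k=k_0+je+C'$. We construct products $m_0=1,m_1,m_2,\dots$, with $m_i$ a product of $i$ distinct admissible primes, such that
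\begin{equation}\label{eq:step}
\mathrm v(\kappa_{m_i})\le\mathrm v(\kappa_{m_{i-1}})-(jb_{2i}-4C)\qquad(2\le 2i\le t).
\end{equation}

Suppose that $m=m_{i-1}$ has been found, so that $\mathrm v(\kappa_m)\le k-k_0$. Put $d=jb_{2i}-2C$. The module $\cY$ contains a copy of $(S/y^d)^{2i}$, and in particular $d\le k_0$. By \eqref{eq:rankone}, localisation at the $2i-2$ places above $m$ maps this copy to $(S/y^{k_0})^{2i-2}$. The kernel contains a free $S/y^d$-module of rank two, with basis $s_1,s_2$ say.

Let $\bar\kappa\ne0$ be the reduction modulo $y$ of $y^{-\mathrm v(\kappa_m)}\kappa_m$. Choose $q\nmid m$ by Lemma~\ref{lem:cheb}. Since $F-1$ has elementary divisors $1,1,1,0$, its adjugate maps $M_k/(F-1)$ isomorphically onto a direct summand of $M_k$. Lemmas~\ref{lem:derive}(ii) and~\ref{lem:cheb}(i) then give
\[
\mathrm v(\kappa_{mq}(\iota))=\mathrm v(\kappa_m).
\]
Put $e'=\mathrm v(\kappa_{mq})$, so that $e'\le\mathrm v(\kappa_m)\le k-k_0$. Write $\kappa_{mq}=y^{e'}\kappa'$ with $\kappa'\in H^1(K,M_{k-e'})$.

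Pair the reduction of $\kappa'$ modulo $y^{k_0}$ with any $s\in Ss_1+Ss_2$. By global reciprocity the local terms sum to zero. The terms at the places dividing $Nm$ vanish because $s$ is trivial there. The sum of the two terms at $p$ vanishes by Lemmas~\ref{lem:Y}(iii) and~\ref{lem:derive}(i). Outside $Nmpq$ both classes are unramified. So the terms at $\fq$ and $\fqb$ sum to zero.

These two terms can be computed modulo $y^d$. By Lemma~\ref{lem:cheb}(ii), the class $y^{2C}\kappa'$ modulo $y^d$ annihilates $H^1_{\rm ur}(K_\fq,M_d^c)$. It is therefore unramified at $\fq$. This says that $\kappa'(\iota)$ has valuation at least $d-2C$, that is,
\[
\mathrm v(\kappa_m)-e'\ge jb_{2i}-4C .
\]
So \eqref{eq:step} holds with $m_i=mq$.

Summing \eqref{eq:step} gives $\sum_i(jb_{2i}-4C)\le je+C'$. Letting $j\to\infty$, we get $\sum_ib_{2i}\le e$. In particular each $b_{2i}\le e$, so $b_{2i}=a_{2i}$.
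\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Proposition~\ref{prop:local} gives $z_1\in\fS$, so $\fS$ has rank at least one. Theorem~\ref{thm:estimate}, with $(x,y)=(\varpi,\gamma-1)$, shows that at most one $a_i$ is infinite. So $\fX$ has rank at most one. By Lemma~\ref{lem:rank}, both ranks equal one.

The hypotheses persist under a finite extension of $\cO$, and the inclusion may be checked after one. We may thus assume that every prime $\fP$ dividing $\Char_\Lambda(\fX_{\rm tors})$ is generated by $x=\varpi$ or by $x=\gamma-u$ with $u\in1+\varpi\cO$. Theorem~\ref{thm:estimate} applies to these primes, with $y=\gamma-1$ and $y=\varpi$ respectively. Since $a_1=\infty$ and the $a_i$ decrease,
\[
\operatorname{length}_\fP(\fX_{\rm tors})=a_2+a_3+a_4+\cdots\le2(a_2+a_4+\cdots)\le2e .
\]
The cocycle $x^{-e}z_1$ lies in $\fS$, because $\Lambda^4$ is torsion-free. As $\fS$ is torsion-free too, $e\le\operatorname{length}_\fP(\fS/\Lambda z_1)$. This proves the inclusion.
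\end{proof}

\end{document}
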